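\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ospq}{\mathfrak{osp}_q(1\vert 2)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}_q}

\begin{document}

\title[The higher rank $q$-Bannai-Ito algebra]{An elementary approach to the higher rank $q$-deformed Bannai-Ito algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bie, De Clercq and van de Vijver constructed the higher rank $q$-Bannai-Ito algebra $\cA_n^q$ inside $\ospq^{\otimes n}$. They proved that its generators obey $q$-anticommutation relations and that it acts irreducibly on the spaces of $q$-Dunkl monogenics. Short, self-contained proofs of both theorems are given here. The relations are derived, in all ranks at once and including rank one, from the Cayley-Hamilton identity of a single $2\times2$ matrix. The irreducibility is obtained by comparing leading monomials, with no basis of monogenics and no recurrence coefficients.
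\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $q$-deformed Bannai-Ito algebra has three generators, subject to
\[
\{K_{12},K_{23}\}_q=K_{13}+\alpha_{13},\quad
\{K_{23},K_{13}\}_q=K_{12}+\alpha_{12},\quad
\{K_{13},K_{12}\}_q=K_{23}+\alpha_{23},
\]
where $\{u,v\}_q=q^{1/2}uv+q^{-1/2}vu$ and the $\alpha_{ij}$ are central. It is a form of the Askey-Wilson algebra, and it was realized in \cite{GVZ} by Casimir operators in the threefold tensor product of the quantum superalgebra $\ospq$.

The passage to $n$ factors was made in \cite{BDV}. There a Casimir operator $\Gamma_A$ is attached to each subset $A$ of $[n]=\{1,\dots,n\}$, and two main results are proved about the algebra $\cA_n^q$ that these operators generate. The first \cite[Theorem 1]{BDV} is the relation
\begin{equation}\label{eq:main}
\{\Gamma_A,\Gamma_B\}_q=\Gamma_{(A\cup B)\setminus(A\cap B)}
+(q^{1/2}+q^{-1/2})\left(\Gamma_{A\cap B}\Gamma_{A\cup B}+\Gamma_{A\setminus B}\Gamma_{B\setminus A}\right)
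\end{equation}
for suitably placed sets $A$ and $B$. The second \cite[Theorem 3]{BDV} is that $\cA_n^q$ acts irreducibly on the $q$-Dunkl monogenics of each degree. Our purpose is to give simpler proofs of both.

Several routes to \eqref{eq:main} are known. The original proof, like its extension to more general sets in \cite{DC}, reduces it to the rank one relations by rearranging long strings of coproducts and coactions. The rank one relations and the multiplicativity of the coaction are left to direct calculation. In \cite{CGVZ} the coaction is recognized as conjugation by the universal $R$-matrix, so that only one rank one relation has to be calculated. Cooke and Lacabanne \cite{CL} obtain the relations from diagrams, after identifying the algebra with a skein algebra by means of stated skein algebras, reflection equation algebras and braided tensor products. Closest to our method is \cite[Appendix B]{CVZ}, where the Casimir operators of $U_q(\mathfrak{su}_2)^{\otimes3}$ are written as quantum traces of products of $L$-matrices and the rank one relations are proved in the $R$-matrix formalism.

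We too write $\Gamma_A$ as the quantum trace of a $2\times2$ matrix $M_A$. The simplification comes from using a second expression alongside it:
\[
(q-q^{-1})\,\Gamma_A=q^{-1/2}M_A^{-1}-q^{1/2}M_A .
\]
This makes \eqref{eq:main} the trace of an identity that holds in any associative algebra (Lemma \ref{lem:ring}). The only calculations in $\ospq$ are the $2\times2$ products written out in Lemmas \ref{lem:CH} and \ref{lem:LU}. We use no $R$-matrix, no skein theory and no prior knowledge of rank one, and we do not need the coaction to be multiplicative.

The ingredients have a history. Triangular $L$-matrices go back to \cite{FRT}, and products such as $M_A$ to the monodromy matrices of \cite{Al}. Lemma \ref{lem:CH} is the smallest case of the quantum Cayley-Hamilton theorem, see \cite{GPS}. Lemma \ref{lem:ring} is a variant of the manipulations by which Ito and Terwilliger \cite[Section 5]{IT} found the Askey-Wilson relations in the double affine Hecke algebra of type $(C_1^\vee,C_1)$. For $2\times2$ matrix realizations of that algebra, see \cite{DM}.

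As for irreducibility, the proof in \cite{BDV} builds a basis of monogenics from a tower of $\mathbf{CK}$-extensions, derives a three-term recurrence in this basis, and factors products of its coefficients to see that they are non-zero. The analogous results at $q=1$ in \cite{DGV,Il} also rest on explicit actions in an eigenbasis. Related results for braid groups appear in \cite{JK,LTV}. We work instead with monomials, on which the action is evident, and with one operator that has rank one on the monogenics. The use of such an operator is in the spirit of Norton's irreducibility test, see \cite{HR}. The recurrence \cite[Theorem 2]{BDV} is thereby bypassed, and we do not rederive it.

Section \ref{sec:tensor} introduces the matrices $M_A$ and proves the relations (Theorem \ref{thm:rel}). Section \ref{sec:model} recalls the $q$-Dirac-Dunkl model, and Section \ref{sec:action} proves irreducibility (Theorem \ref{thm:irr}). From the literature we take only definitions and the standard facts about $\ospq$ listed at the start of Section \ref{sec:tensor}.

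\section{The tensor product approach in matrix form}\label{sec:tensor}

Fix $q\in\mathbb{C}\setminus\{0\}$ with $|q|\neq1$, together with a logarithm of $q$ that defines all real powers. We abbreviate
\[
p=q^{1/2},\qquad s=p+p^{-1},\qquad \delta=q-q^{-1},\qquad [t]_q=\frac{q^t-q^{-t}}{\delta}.
\]
An \emph{interval} is a set $[i;j]=\{i,\dots,j\}$ of consecutive integers.

The algebra $\ospq$ is generated by $A_\pm$, $K^{\pm1}$ and $P$, with relations
\begin{gather*}
KA_\pm=p^{\pm1}A_\pm K,\qquad A_+A_-+A_-A_+=\frac{K^2-K^{-2}}{p-p^{-1}},\\
PA_\pm=-A_\pm P,\qquad PK=KP,\qquad P^2=1 .
\end{gather*}
Tensor products carry the ordinary, ungraded multiplication. We use two standard facts \cite{GVZ}. First, the Casimir operator
\begin{equation}\label{eq:Gamma}
\Gamma=\left(-A_+A_-+\frac{p^{-1}K^2-pK^{-2}}{\delta}\right)P
\end{equation}
is central. Second, the formulas
\[
\Delta(A_\pm)=A_\pm\otimes KP+K^{-1}\otimes A_\pm,\quad \Delta(K)=K\otimes K,\quad \Delta(P)=P\otimes P
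\]
define a coassociative algebra morphism. Its iterate with values in $\ospq^{\otimes m}$ is denoted by $\Delta^{(m)}$. For $m\le n$ we regard $\ospq^{\otimes m}$ as the first $m$ factors of $\ospq^{\otimes n}$.

Let $V$ be the span of $A_-K$, $A_+K$, $K^2P$ and $\Gamma$. These four elements are linearly independent, as one sees in the polynomial representation of Section \ref{sec:model}. The coaction of \cite{BDV} is needed only as the linear map $\tau:V\to\ospq\otimes V$ given by
\begin{equation}\label{eq:tau}
\begin{aligned}
\tau(A_-K)&=K^2P\otimes A_-K,\qquad\qquad \tau(\Gamma)=1\otimes\Gamma,\\
\tau(K^2P)&=1\otimes K^2P-\delta\,A_+K\otimes A_-K,\\
\tau(A_+K)&=K^{-2}P\otimes A_+K+p^{-1}\delta\,A_+^2P\otimes A_-K\\
&\quad+A_+K^{-1}P\otimes\left((1-q^{-1})K^2P+p^{-1}\delta\,\Gamma\right).
\end{aligned}
\end{equation}

\subsection{The Cayley-Hamilton identity and the coaction}

We identify an algebra element with the corresponding multiple of the $2\times2$ identity matrix, and we apply linear maps to matrices entry by entry. For a $2\times2$ matrix $N$, and for an invertible element $u$ of any algebra, put
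\[
\tr(N)=\frac{p^{-1}N_{11}-pN_{22}}{\delta},\qquad \chi(u)=\frac{p^{-1}u^{-1}-pu}{\delta}.
\]
Clearly $\tr(yNz)=y\tr(N)z$ for algebra elements $y$ and $z$. Now set
\[
\kappa=K^2P,\quad a=-q^{-1}\delta A_-K,\quad b=A_+K,\quad g=p^{-1}\delta\,\Gamma,\quad d=q^{-1}\kappa-g,
\]
and
\[
M=\begin{pmatrix}\kappa&a\\ b&d\end{pmatrix},\qquad
L=\begin{pmatrix}\kappa&0\\ b&1\end{pmatrix},\qquad
U=\begin{pmatrix}1&\kappa^{-1}a\\ 0&\kappa^{-1}\end{pmatrix}.
\]
The entries of $M$ span $V$, and the matrices $L$ and $U$ are invertible.

\begin{lemma}\label{lem:CH}
One has $M=LU$ and $\Gamma=\tr(M)=\chi(M)$.
\end{lemma}

\begin{proof}
We have $q\,ba=-p^{-1}\delta A_+A_-K^2$ and $ab=-p^{-1}\delta A_-A_+K^2$. Hence the defining relations and \eqref{eq:Gamma} give
\begin{equation}\label{eq:abk}
\begin{gathered}
\kappa a=-q^{-1}a\kappa,\qquad \kappa b=-q\,b\kappa,\\
ab+q\,ba=(1+q^{-1})(1-\kappa^2),\qquad g\kappa=q\,ba+q^{-1}\kappa^2-1 .
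\end{gathered}
\end{equation}
The last relation says that $d\kappa+q\,ba=1$. So the lower right entry of $LU$ is $(1-q\,ba)\kappa^{-1}=d$, and $M=LU$. The equality $\tr(M)=\Gamma$ is the definition of $d$. Since $g$ is central, \eqref{eq:abk} also yields the four entries of $M^2$:
\begin{align*}
\kappa^2+ab&=q^{-1}-g\kappa, & \kappa a+ad&=-ga,\\
b\kappa+db&=-gb, & ba+d^2&=ba+q^{-1}d\kappa-gd=q^{-1}-gd .
\end{align*}
Thus $M^2=q^{-1}-gM$. Equivalently $M^{-1}=q(M+g)$, that is, $\chi(M)=\Gamma$.
\end{proof}

We write $M_i$, $L_i$, $U_i$ for these matrices with their entries placed in the $i$th tensor factor.

\begin{lemma}\label{lem:LU}
One has $\Delta(L)=L_1L_2$ and
\[
\Delta(M^{\pm1})=(L_1M_2U_1)^{\pm1},\qquad \tau(M^{\pm1})=(L_1M_2L_1^{-1})^{\pm1}.
\]
\end{lemma}

\begin{proof}
The coproducts
\begin{equation}\label{eq:cop}
\Delta(\kappa)=\kappa\otimes\kappa,\qquad \Delta(a)=a\otimes\kappa+1\otimes a,\qquad \Delta(b)=b\otimes\kappa+1\otimes b
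\end{equation}
say that $\Delta(L)=L_1L_2$ and $\Delta(U)=U_2U_1$. As $\Delta$ is multiplicative and $M=LU$, the formula for $\Delta(M^{\pm1})$ follows.

Multiplying out with $L^{-1}=\left(\begin{smallmatrix}\kappa^{-1}&0\\-b\kappa^{-1}&1\end{smallmatrix}\right)$, we get
\[
L_1M_2L_1^{-1}=\begin{pmatrix}
1\otimes\kappa+q\,b\otimes a&\kappa\otimes a\\
\kappa^{-1}\otimes b-b^2\kappa^{-1}\otimes a+b\kappa^{-1}\otimes(\kappa-d)&\ 1\otimes d+b\otimes a
\end{pmatrix}.
\]
Since $b\kappa^{-1}=A_+K^{-1}P$ and $b^2\kappa^{-1}=pA_+^2P$, this is $\tau(M)$ as given by \eqref{eq:tau}. Finally, $M^{-1}=q(M+g)$ and $\tau(g)=1\otimes g$ commutes with $L_1$. Therefore $\tau(M^{-1})=L_1M_2^{-1}L_1^{-1}$ by linearity.
\end{proof}

\subsection{The higher rank generators}

Both $\Delta$ and $\tau$ map $V$ into $\ospq\otimes V$, so they can be applied repeatedly to the last tensor factor.

\begin{definition}\label{def:Gamma}
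Let $A\subseteq[n]$ have largest element $m$. Put $\sigma_i=\Delta$ for $i\in A$ and $\sigma_i=\tau$ for $i\notin A$, and define
\[
\phi_A=(1^{\otimes(m-2)}\otimes\sigma_{m-1})\cdots(1\otimes\sigma_2)\,\sigma_1,\qquad \Gamma_A=\phi_A(\Gamma),
\]
with $\phi_{\{1\}}$ the identity. Put also $\Gamma_\emptyset=-1/s$. For $n\ge3$, the algebra $\cA_n^q$ is the subalgebra of $\ospq^{\otimes n}$ generated by all $\Gamma_A$.
\end{definition}

This is the formulation of \cite{CL}. It produces the elements called $\Gamma_A^q$ in \cite{BDV}, whose algorithm differs from it in only two ways. First, that algorithm starts with $\Gamma$ in position $\min A$, which agrees with the above because $\tau(\Gamma)=1\otimes\Gamma$. Second, it enlarges a hole in $A$ by applying $\Delta\otimes1$ after $\tau$, where we apply $1\otimes\tau$. This makes no difference, because by Lemma \ref{lem:LU} both $(\Delta\otimes1)\tau$ and $(1\otimes\tau)\tau$ send $M$ to $L_1L_2M_3L_2^{-1}L_1^{-1}$.

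The element $\Gamma_A$ involves only the factors from $\min A$ to $\max A$. For an interval $I$, it is $\Delta^{(|I|)}(\Gamma)$ placed in the factors $I$. If $I\subseteq[m]$, coassociativity lets us compute $\Delta^{(m)}(u)$ so that the factors $I$ arise by applying $\Delta^{(|I|)}$ to a single factor. Since $\Gamma$ is central,
\begin{equation}\label{eq:central}
[\Gamma_I,\Delta^{(m)}(u)]=0\qquad\text{for all }u\in\ospq\text{ and all intervals }I\subseteq[m].
\end{equation}

To each $A\subseteq[n]$ we now attach the matrix
\[
M_A=L_1L_2\cdots L_n\,Z_n\cdots Z_2Z_1,\qquad
Z_i=\begin{cases}U_i&\text{if }i\in A,\\ L_i^{-1}&\text{if }i\notin A.\end{cases}
\]
We write $E<F$ if every element of $E$ is smaller than every element of $F$.

\begin{proposition}\label{prop:MA}
Let $A,E,F\subseteq[n]$ with $E<F$.
\begin{enumerate}
\item[(i)] $\Gamma_A=\tr(M_A)=\chi(M_A)$.
\item[(ii)] $M_{E\cup F}=M_FM_E$.
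\item[(iii)] $\Gamma_F$ commutes with $M_E$. If $E$ is an interval, then $\Gamma_E$ commutes with $M_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $M_\emptyset=1$ and $\tr(1)=\chi(1)=-1/s$, we may assume that all sets are non-empty.

(i) Let $m=\max A$. The factors of $M_A$ with index above $m$ cancel, leaving
\[
M_A=L_1\cdots L_{m-1}\,M_m\,Z_{m-1}\cdots Z_1 .
\]
By Lemma \ref{lem:LU}, the $i$th step of $\phi_A$ replaces $M_i^{\pm1}$ by $(L_iM_{i+1}Z_i)^{\pm1}$, and it does not affect matrices of smaller index. Hence $\phi_A(M^{\pm1})=M_A^{\pm1}$. Now apply the linear map $\phi_A$ to $\Gamma=\tr(M)=\chi(M)$.

(ii) Let $m=\max E$, form the $Z_i$ for the set $E\cup F$, and put
\[
\cL=L_1\cdots L_m,\qquad N=L_{m+1}\cdots L_nZ_n\cdots Z_{m+1},\qquad Z=Z_m\cdots Z_1 .
\]
Then $M_E=\cL Z$, $M_F=\cL N\cL^{-1}$ and $M_{E\cup F}=\cL NZ$.

(iii) The element $\Gamma_F$ and the matrix $M_E$ involve disjoint sets of tensor factors, and so do $\Gamma_E$ and $N$. If $E$ is an interval, then $\Gamma_E$ also commutes with $\cL=\Delta^{(m)}(L)$ by \eqref{eq:central}.
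\end{proof}

\subsection{The $q$-anticommutation relations}

\begin{lemma}\label{lem:ring}
Let $u$ and $v$ be invertible elements of an associative algebra. Suppose that $\chi(u)$ commutes with $v$ and that $\chi(v)$ commutes with $u$. Then
\begin{align*}
\{u,\chi(vu)\}_q&=v+s\left(\chi(u)\,vu+\chi(v)\right),\\
\{\chi(vu),v\}_q&=u+s\left(\chi(v)\,vu+\chi(u)\right).
\end{align*}
\end{lemma}

\begin{proof}
By the definition of $\chi$ we have $v^{-1}=qv+p\delta\chi(v)$, $u^{-1}-qu=p\delta\chi(u)$ and $u^2=q^{-1}-p^{-1}\delta\chi(u)u$. Therefore
\begin{align*}
\delta\{u,\chi(vu)\}_q&=v^{-1}+q^{-1}u^{-1}v^{-1}u-q\,uvu-vu^2\\
&=qv+s\delta\chi(v)+(u^{-1}-qu)vu-vu^2\\
&=\delta v+s\delta\chi(v)+s\delta\chi(u)\,vu .
\end{align*}
The second identity is the first one in the opposite algebra, with $u$ and $v$ interchanged.
\end{proof}

As in \cite{BDV}, we say that $A$ \emph{matches} $B$ if the three sets $A\setminus B$, $A\cap B$, $B\setminus A$ lie in increasing order, each entirely below the later ones.

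\begin{theorem}[{\cite[Theorem 1]{BDV}}]\label{thm:rel}
Suppose that the interval $A\subseteq[n]$ matches $B\subseteq[n]$. Put $E=A\setminus B$, $F=A\cap B$, $G=B\setminus A$, $C=E\cup G$ and $S=A\cup B$. Then \eqref{eq:main} holds for each of the pairs $(A,B)$, $(B,C)$ and $(C,A)$:
\begin{align*}
\{\Gamma_A,\Gamma_B\}_q&=\Gamma_C+s\left(\Gamma_F\Gamma_S+\Gamma_E\Gamma_G\right),\\
\{\Gamma_B,\Gamma_C\}_q&=\Gamma_A+s\left(\Gamma_G\Gamma_S+\Gamma_F\Gamma_E\right),\\
\{\Gamma_C,\Gamma_A\}_q&=\Gamma_B+s\left(\Gamma_E\Gamma_S+\Gamma_G\Gamma_F\right).
\end{align*}
\end{theorem}

\begin{proof}
The sets $E$, $F$ and $A=E\cup F$ are intervals. By Proposition \ref{prop:MA}, Lemma \ref{lem:ring} applies to $(u,v)=(M_F,M_G)$, where $vu=M_B$, and to $(u,v)=(M_E,M_F)$, where $vu=M_A$. It gives
\begin{align*}
\{M_F,\Gamma_B\}_q&=M_G+s\left(\Gamma_FM_B+\Gamma_G\right),\\
\{\Gamma_B,M_G\}_q&=M_F+s\left(\Gamma_GM_B+\Gamma_F\right),\\
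\{M_E,\Gamma_A\}_q&=M_F+s\left(\Gamma_EM_A+\Gamma_F\right).
\end{align*}
Multiply the first two lines on the right by $M_E$, which commutes with $\Gamma_B$. Multiply the third on the left by $M_G$, which commutes with $\Gamma_A$, $\Gamma_E$ and $\Gamma_F$. By Proposition \ref{prop:MA}(ii) the result is
\begin{align*}
\{M_A,\Gamma_B\}_q&=M_C+s\left(\Gamma_FM_S+\Gamma_GM_E\right),\\
\{\Gamma_B,M_C\}_q&=M_A+s\left(\Gamma_GM_S+\Gamma_FM_E\right),\\
\{M_C,\Gamma_A\}_q&=M_B+s\left(\Gamma_EM_S+\Gamma_FM_G\right).
\end{align*}
Now apply $\tr$, and note that $\Gamma_E$, $\Gamma_F$, $\Gamma_G$ commute because they involve disjoint tensor factors.
\end{proof}

The first assertion below and its proof are taken from \cite{BDV}. The last assertion was first proved in \cite{DC}.

\begin{corollary}\label{cor:gen}
For $A\subseteq[m]$, the element $\Gamma_A$ lies in the algebra generated by the $\Gamma_I$ with $I\subseteq[m]$ an interval. Hence \eqref{eq:central} holds for all subsets of $[m]$, and Theorem \ref{thm:rel} remains true when $A$ is not an interval.
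\end{corollary}

\begin{proof}
We use induction on the number of holes of $A$. If there is a hole, let $F$ be the first one, and let $E$ and $G$ be the parts of $A$ below and above it. The first relation of Theorem \ref{thm:rel}, for the pair $(E\cup F,F\cup G)$, expresses $\Gamma_A$ through subsets of $[m]$ with fewer holes. This proves the first assertion, and the second follows. The interval hypothesis entered Proposition \ref{prop:MA} and Theorem \ref{thm:rel} only through \eqref{eq:central}, so it can now be dropped.
\end{proof}

\begin{remark}
The same proof covers the higher rank Askey-Wilson algebra. Let $\mathsf{E}$, $\mathsf{F}$, $\mathsf{K}$ and $\Lambda$ be the generators and Casimir element of $U_Q(\mathfrak{sl}_2)$ in the conventions of \cite{BDV}, and let $Q=ip$. Then \eqref{eq:abk}, \eqref{eq:cop} and the formula for $\tau(M)$ hold with
\[
\kappa=\mathsf{K}^{-1},\qquad a=Q^{-3}(Q-Q^{-1})^2\,\mathsf{E}\mathsf{K}^{-1},\qquad b=\mathsf{F},\qquad g=-Q^{-1}\Lambda .
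\]
\end{remark}

\section{The $\mathbb{Z}_2^n$ $q$-Dirac-Dunkl model}\label{sec:model}

All non-vanishing statements that we need come from one observation.

\begin{lemma}\label{lem:distinct}
For real $\nu>0$, the numbers $\lambda_j(\nu)=(-1)^j[\nu+j]_q$, $j=0,1,2,\dots$, are pairwise distinct.
\end{lemma}

\begin{proof}
With $z_j=(-1)^jq^{\nu+j}$ we have $\delta\lambda_j(\nu)=z_j-z_j^{-1}$, so that
\[
\delta\left(\lambda_i(\nu)-\lambda_j(\nu)\right)=(z_i-z_j)\left(1+z_i^{-1}z_j^{-1}\right).
\]
For $i\ne j$, neither $|z_i/z_j|=|q|^{i-j}$ nor $|z_iz_j|=|q|^{2\nu+i+j}$ equals $1$.
\end{proof}

Let $\mu_1,\dots,\mu_n>0$ and $\gamma_i=\mu_i+\frac12$. In the model of \cite{BDV}, the $i$th factor of $\ospq^{\otimes n}$ acts on the variable $x_i$ of $\mathbb{C}[x_1,\dots,x_n]$ by
\begin{equation}\label{eq:model}
\begin{gathered}
A_+x_i^j=x_i^{j+1},\qquad A_-x_i^j=\left([\mu_i+j]_q-(-1)^j[\mu_i]_q\right)x_i^{j-1},\\
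Kx_i^j=q^{(\gamma_i+j)/2}x_i^j,\qquad Px_i^j=(-1)^jx_i^j .
\end{gathered}
\end{equation}
Here $A_-$ is the $q$-Dunkl operator. Its coefficient equals $(-1)^j(\lambda_j(\mu_i)-\lambda_0(\mu_i))$, so it is non-zero exactly when $j>0$.

The $q$-Dirac-Dunkl operator and the position operator are
\[
D=\Delta^{(n)}(A_-),\qquad X=\Delta^{(n)}(A_+).
\]
Let $\cP_k$ be the space of homogeneous polynomials of degree $k$, with $\cP_{-1}=0$. The \emph{$q$-Dunkl monogenics} of degree $k$ form the space $\cM_k=\cP_k\cap\ker D$. It is non-zero, since $D$ maps $\cP_k$ to the smaller space $\cP_{k-1}$.

By Corollary \ref{cor:gen}, the algebra $\cA_n^q$ commutes with $D$, with $X$, and with $\Delta^{(n)}(K)$, whose eigenspaces are the $\cP_k$. It therefore preserves $\cP_k$, $\cM_k$ and $X\cP_{k-1}$. Putting $\nu=\gamma_1+\dots+\gamma_n-\frac12>0$ and applying $\Delta^{(n)}$ to \eqref{eq:Gamma}, we find
\begin{equation}\label{eq:cas}
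\left(\Gamma_{[n]}-\lambda_j(\nu)\right)f=(-1)^{j+1}XDf\in X\cP_{j-1}\qquad\text{for }f\in\cP_j .
\end{equation}
Of the Fischer decomposition we need only the following part.

\begin{lemma}\label{lem:fischer}
One has $\cM_k\cap X\cP_{k-1}=0$.
\end{lemma}

\begin{proof}
Since $\Gamma_{[n]}$ commutes with $X$, equation \eqref{eq:cas} shows that $\Gamma_{[n]}-\lambda_j(\nu)$ maps $X^{k-j}\cP_j$ into $X^{k-j+1}\cP_{j-1}$. Hence $\prod_{j=0}^{k-1}(\Gamma_{[n]}-\lambda_j(\nu))$ annihilates $X\cP_{k-1}$. On $\cM_k$ this product acts as the scalar $\prod_{j=0}^{k-1}(\lambda_k(\nu)-\lambda_j(\nu))$, which is non-zero by Lemma \ref{lem:distinct}.
\end{proof}

\section{Action of the symmetry algebra $\cA_n^q$}\label{sec:action}

\subsection{Leading monomials}

\begin{lemma}\label{lem:monomials}
Let $W\subseteq\cP_k$ be a non-zero subspace that is invariant under $\Gamma_{\{m,m+1\}}$ for $m=1,\dots,n-1$.
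\begin{enumerate}
\item[(i)] Some element of $W$ has a non-zero coefficient of $x_1^k$.
\item[(ii)] If $x_1^k\in W$, then $W=\cP_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\Delta$ to \eqref{eq:Gamma}. All resulting terms act diagonally on monomials, except
\[
-\left(A_+K^{-1}\otimes KPA_-+K^{-1}A_-\otimes A_+KP\right)(P\otimes P).
\]
Let $h_m=e_m-e_{m+1}$, where the $e_i$ are the unit vectors of $\mathbb{Z}^n$. By \eqref{eq:model},
\[
\Gamma_{\{m,m+1\}}x^\alpha=c_+x^{\alpha+h_m}+c_0x^\alpha+c_-x^{\alpha-h_m},
\]
where $c_+\neq0$ exactly when $\alpha_{m+1}>0$, and $c_-\neq0$ exactly when $\alpha_m>0$. Order $\mathbb{Z}^n$ lexicographically. This order is invariant under translation, and $h_m>0$.

(i) Let $\alpha$ be the largest exponent occurring in any element of $W$, say in $f$. Suppose $\alpha_{m+1}>0$ for some $m\ge1$. Among the monomials of $f$, only $x^\alpha$ contributes to the coefficient of $x^{\alpha+h_m}$ in $\Gamma_{\{m,m+1\}}f$. That coefficient is thus non-zero, contrary to the choice of $\alpha$. Hence $\alpha=(k,0,\dots,0)$.

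(ii) In the same way, if $f\in W$ has smallest exponent $\alpha$ and $\alpha_m>0$, then $\Gamma_{\{m,m+1\}}f$ has smallest exponent $\alpha-h_m$. Every exponent of degree $k$ is reached from $(k,0,\dots,0)$ by such steps, so each is the smallest exponent of some element of $W$. Polynomials with different smallest exponents are linearly independent, whence $\dim W=\dim\cP_k$.
\end{proof}

\subsection{Irreducibility of the action}

It remains to pass from the conclusion of (i) to the hypothesis of (ii), modulo $X\cP_{k-1}$. Let $\cP_j'$, $X'$ and $\nu'>0$ be the analogs of $\cP_j$, $X$ and $\nu$ for the variables $x_2,\dots,x_n$, and define
\[
\Pi=\prod_{j=1}^k\left(\Gamma_{[2;n]}-\lambda_j(\nu')\right)\in\cA_n^q .
\]

\begin{lemma}\label{lem:proj}
For $f\in\cP_k$ one has $\Pi f\in\mathbb{C}x_1^k+X\cP_{k-1}$. If $f$ has a non-zero coefficient of $x_1^k$, then $\Pi f\ne0$.
\end{lemma}

\begin{proof}
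The operator $\Gamma_{[2;n]}$ preserves each summand of $\cP_k=\bigoplus_{j=0}^kx_1^{k-j}\cP_j'$. By \eqref{eq:cas} for the variables $x_2,\dots,x_n$,
\begin{equation}\label{eq:step}
\left(\Gamma_{[2;n]}-\lambda_j(\nu')\right)x_1^{k-j}\cP_j'\subseteq x_1^{k-j}X'\cP_{j-1}' .
\end{equation}
Taking $j=0$, we see that $\Pi$ multiplies the coefficient of $x_1^k$ by $\prod_{j=1}^k(\lambda_0(\nu')-\lambda_j(\nu'))$. This is non-zero by Lemma \ref{lem:distinct}, which proves the second claim.

For the first claim, consider the $\Gamma_{[2;n]}$-invariant spaces
\[
\cF_j=X\cP_{k-1}+\sum_{i=0}^jx_1^{k-i}\cP_i',\qquad 0\le j\le k .
\]
For $j\geq1$ and $w\in\cP_{j-1}'$, the formula for $\Delta(A_+)$ gives
\[
X(x_1^{k-j}w)=c\,x_1^{k-j+1}w+q^{-(\gamma_1+k-j)/2}\,x_1^{k-j}X'w
\]
with a scalar $c$. Thus $x_1^{k-j}X'w\in\cF_{j-1}$. By \eqref{eq:step}, the operator $\Gamma_{[2;n]}-\lambda_j(\nu')$ then maps $\cF_j$ into $\cF_{j-1}$. So $\Pi$ maps $\cF_k=\cP_k$ into $\cF_0=\mathbb{C}x_1^k+X\cP_{k-1}$.
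\end{proof}

\begin{theorem}[{\cite[Theorem 3]{BDV}}]\label{thm:irr}
For all $n\ge3$ and $k\geq0$, the space $\cM_k$ is an irreducible $\cA_n^q$-module.
\end{theorem}

\begin{proof}
Let $W\subseteq\cM_k$ be a non-zero submodule. By Lemma \ref{lem:monomials}(i), some $f\in W$ has a non-zero coefficient of $x_1^k$. By Lemma \ref{lem:proj}, $\Pi f$ is a non-zero element of $W$ of the form $cx_1^k+Xw$ with $w\in\cP_{k-1}$. Lemma \ref{lem:fischer} forces $c\neq0$. The submodule $W+X\cP_{k-1}$ therefore contains $x_1^k$, and equals $\cP_k$ by Lemma \ref{lem:monomials}(ii). Intersecting with $\cM_k$ and using Lemma \ref{lem:fischer} again, we obtain
\[
\cM_k=W+(\cM_k\cap X\cP_{k-1})=W. \qedhere
\]
\end{proof}

\begin{remark}
The proof shows that $\cM_k$ is already irreducible under the $n$ operators $\Gamma_{\{1,2\}},\dots,\Gamma_{\{n-1,n\}}$ and $\Gamma_{[2;n]}$. Theorem \ref{thm:rel} is used only to know that the generators indexed by sets with holes also preserve $\cM_k$.
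\end{remark}

\section*{Conclusions}

Both main theorems of \cite{BDV} have been recovered under their original hypotheses. The relations of $\cA_n^q$ come from the quadratic equation satisfied by the matrices $M_A$, together with the rule $M_{E\cup F}=M_FM_E$, and the argument extends to all matching sets. The irreducibility of the monogenics comes from the action of $\Gamma_{\{m,m+1\}}$ on monomials and the distinctness of the numbers $(-1)^j[\nu+j]_q$. The explicit basis and recurrence of \cite{BDV} remain of interest for the link with orthogonal polynomials, but neither theorem depends on them.

\end{document}
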